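# Prolonging smooth modules over Lie algebroids: a short proof

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Smooth modules. 3. Prolonging over codimension two. References.

## 1. Introduction

Consider Lie algebroids $\mathfrak g'_Y\subset\mathfrak g_Y$ on an algebraic or complex analytic space $Y$, and a coherent $\mathfrak g_Y$-module $M$. In the terminology of R. Källström [Käl98], $M$ is *smooth along* $\mathfrak g'_Y$ at $y$ when some $\mathfrak g'_y$-stable $\mathcal O_y$-submodule of finite type generates the $\mathfrak g_y$-module $M_y$. The model is a meromorphic connection with a lattice preserved by the logarithmic vector fields, as in P. Deligne's theory of regular singularities [Del70].

The result that [Käl98] announces as its first main result is Theorem 5.2.1. It concerns a proper morphism $\pi:Y\to X$ and a closed set $S\subset X$ of codimension at least two in the image of the support of $M$. Under conditions of purity and relative generation, it asserts that smoothness outside $\pi^{-1}(S)$ implies smoothness everywhere. The case $\pi=\mathrm{id}$ underlies the study of regular singularities in [loc. cit., §6], which we do not revisit. We give a short proof of the full theorem, by one argument for schemes and analytic spaces.

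The original proof has two parts. The first shows that $j_*j^*F$ is coherent when $F$ is a pure coherent sheaf and the open inclusion $j$ omits codimension at least two in its support. This rests on the finiteness theorems for local cohomology of A. Grothendieck [Gro68], Y.-T. Siu [Siu70] and G. Trautmann [Tra69], and in the analytic case on an estimate for the non-Cohen–Macaulay locus. The second part carries coherence from $X$ back to $Y$, through three lemmas on inductive limits and on the image of $\pi^*\pi_*$.

For schemes, a shorter route to the first part is found in J. Kollár [Kol15, nos. 10–11], following [Gro65, 5.11.1]. It uses dévissage and the finiteness of integral closure. Substituting it would leave the analytic case and the second part to be done.

Our proof extends no sheaf. We choose finitely many sections $m_j$ of $M$ and $\delta_i$ of $\mathfrak g'_Y$, defined near the fibre through $y$ and generating at the single point $y$. The words $\delta_{i_1}\cdots\delta_{i_l}m_j$ are again defined near that fibre, so they lie in a module over one ring of functions on the base. Noether normalization and reduction of a fraction to lowest terms show that this module is of finite type. Finitely many words therefore generate all the others at $y$, which is smoothness.

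Local cohomology, depth, duality, integral closure and the commutation of $\pi_*$ with limits are not needed. The one deep theorem that remains is the coherence of proper direct images. It is also used in the original proof, and it is vacuous when $\pi=\mathrm{id}$.

Several ideas are borrowed. Pushing the problem down to $X$ is Källström's idea, and Lemma 3.3.1(2) is his observation [Käl98, Lem. 4.1.3]. Confining a torsion free module to a free module or a bidual over a normal ring is classical; see [Ser66], [Käl98, Lem. 5.1.1] and [Kol15]. Making a pure module torsion free by Noether normalization is a standard device, and no novelty is claimed for the statement of Lemma 3.1.1. The contribution here is the direct reduction of the whole theorem to that elementary lemma.

Section 2 fixes the definitions and lists the standard results that we quote. Section 3 contains the lemma, Källström's theorem (*Th.* 3.2.1), a version with weaker hypotheses (*Th.* 3.2.2), the case $\pi=\mathrm{id}$ (*Cor.* 3.2.3), and the proofs.

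## 2. Smooth modules

### 2.1. Definitions

We use the conventions of [Käl98]. A *space* is separated, and is either a scheme locally of finite type over an algebraically closed field $k$ of characteristic $0$, or a complex analytic space, in which case $k=\mathbf C$. It may be singular or non-reduced. For a closed subset $S$ that is not analytic, $\dim S\le s$ means that $S$ lies locally in analytic subsets of dimension $\le s$. The empty set and the zero ring have dimension $-1$.

A *Lie algebroid* on $Y$ is a coherent $\mathcal O_Y$-module $\mathfrak g_Y$ with a $k$-Lie bracket and an $\mathcal O_Y$-linear Lie homomorphism $\alpha:\mathfrak g_Y\to T_Y$, such that $[\delta,f\eta]=\alpha(\delta)(f)\eta+f[\delta,\eta]$. A $\mathfrak g_Y$-*module* is an $\mathcal O_Y$-module $M$ with a Lie action satisfying
$$
(f\delta)m=f(\delta m),\qquad \delta(fm)=\alpha(\delta)(f)\,m+f\,\delta m. \tag{2.1.1}
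$$
It is *coherent* if it is coherent over the enveloping ring $\mathcal D(\mathfrak g_Y)$. Throughout, a sub-algebroid $\mathfrak g'_Y$ is fixed, and *smooth* means smooth along $\mathfrak g'_Y$ as defined in the introduction.

A coherent $\mathfrak g_Y$-module $M$ is *pure* if every non-zero coherent $\mathcal O$-submodule has support of dimension $\dim\operatorname{supp}M$. Submodules over open subsets are included, as in [Käl98], where purity is used after shrinking the base.

For a closed subspace $W$, the $W$-*component* of $M$ is its largest coherent $\mathfrak g_Y$-submodule supported in $W$.

### 2.2. Standard facts

**(A) Noether normalization.** Call a ring *admissible* if it is a quotient of some $k[z_1,\dots,z_n]$ or $\mathbf C\{z_1,\dots,z_n\}$. An admissible ring of dimension $d\ge0$ is a module of finite type over a subring $R$ isomorphic to $k[t_1,\dots,t_d]$, respectively $\mathbf C\{t_1,\dots,t_d\}$. The ring $R$ is noetherian and factorial, and $\dim R/vR=d-1$ for each non-zero non-unit $v$. See [Eis95, Ch. 13] and [GR71, Ch. I, II].

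**(B) Chains.** A decreasing sequence of closed algebraic or analytic subsets of a space is stationary on a neighbourhood of each point [GR84, Ch. 5, §6].

**(C) Direct images.** If $\pi:Y\to X$ is proper and $F$ is a coherent $\mathcal O_Y$-module, then $\pi_*F$ is coherent ([Gro61, 3.2.1], [Gra60]). In particular, images of closed subspaces are closed subspaces.

**(D) Dimension of images.** Let $\pi$ be proper, $V\subset Y$ an irreducible closed subspace, and $W\subset V$ a non-empty open subset. Then every locally closed subspace containing $\pi(W)$ has dimension $\ge\dim\pi(V)$. For schemes this holds because $W$ is dense in $V$. For analytic spaces it holds because $\pi$ has rank $\dim\pi(V)$ on a dense open subset of the non-singular locus of $V_{\mathrm{red}}$ [Rem57].

**(E) Good filtrations.** A coherent $\mathfrak g_Y$-module $M$ is locally the union of an increasing sequence of coherent $\mathcal O_Y$-submodules $M^n$. Increasing sequences of coherent $\mathfrak g_Y$-submodules of $M$ are locally stationary. This is the usual theory of filtered noetherian sheaves of rings; see [Bjö93] and [Kas03, App. A].

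By (E), finitely many sections of $M$ generate a coherent $\mathcal O_Y$-module. Also, the $W$-component of $M$ is simply the sheaf $\Gamma_WM$ of sections supported in $W$. Indeed, $\Gamma_WM$ is locally the increasing union of the coherent $\mathfrak g_Y$-modules generated by the sheaves $\Gamma_WM^n$, so it is coherent.

## 3. Prolonging over codimension two

### 3.1. Extensions of finite type

For an element $m$ of a module over a ring $A$, put $d(m)=\dim A/\operatorname{Ann}(m)$.

**Lemma 3.1.1.** *($A$ is admissible) Let $s\ge0$ be an integer, $N$ an $A$-module, and $N'\subset N$ a submodule of finite type. Assume:*

1. *$d(m)\ge s+2$ for all non-zero $m\in N$;*
2. *$d(\bar m)\le s$ for all $\bar m\in N/N'$.*

*Then $N$ is of finite type.*

*Proof.* We use induction on $d=\dim A$. If $d<s+2$, then $N=0$ by (1). So let $d\ge s+2$, choose $R\subset A$ as in (A), and let $K$ be the fraction field of $R$. The kernel $T$ of the natural map $\phi:N\to K\otimes_RN$ is an $A$-submodule of $N$.

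a) *$N/T$ is of finite type.* For $m\in N$ put $\mathfrak a_m=\{a\in R: am\in N'\}$. The extension $R/\mathfrak a_m\subset A/\operatorname{Ann}(\bar m)$ is finite, so $\dim R/\mathfrak a_m\le s\le d-2$. Hence $\mathfrak a_m$ lies in no proper principal ideal of $R$.

In particular $\mathfrak a_m\ne0$ for all $m$, so $K\otimes_RN=K\otimes_RN'$. Since $N'$ is of finite type over $R$, we can clear denominators and identify this vector space with $K^r$ so that $\phi(N')\subset R^r$.

Let $u/v$ be a coordinate of $\phi(m)$, written in lowest terms. As $\mathfrak a_m\phi(m)\subset R^r$, the element $v$ divides every element of $\mathfrak a_m$, so it is a unit. Thus $N/T\cong\phi(N)\subset R^r$, which proves a).

b) *$T$ is of finite type.* The module $T'=T\cap N'$ is a torsion $R$-module of finite type, so $fT'=0$ for some non-zero $f\in R$. If $m\in T$, then $\operatorname{Ann}(\bar m)\,m\subset T'$, so $\operatorname{Ann}(\bar m)$ kills $fm$. Therefore $d(fm)\le s$, and $fm=0$ by (1).

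Thus $T$ is a module over the admissible ring $A/fA$. This ring is finite over $R/fR$, so its dimension is less than $d$. Since $T/T'\subset N/N'$, the pair $T'\subset T$ satisfies (1) and (2), and the induction hypothesis applies. $\square$

### 3.2. Prolongation of smoothness

In both theorems below, $\pi:Y\to X$ is a proper morphism of spaces and $S\subset X$ is a closed subset. Further, $M$ is a coherent $\mathfrak g_Y$-module that is **smooth at every point outside $\pi^{-1}(S)$**. We consider the following condition at a point $y\in Y$:

**(G)** The canonical maps $(\pi^*\pi_*M)_y\to M_y$ and $(\pi^*\pi_*\mathfrak g'_Y)_y\to\mathfrak g'_y$ are surjective.

**Theorem 3.2.1** ([Käl98, Th. 5.2.1])**.** *Let $V_i$ be the irreducible components of $\operatorname{supp}M$. Assume:*

1. *no two of the $V_i$ meet at a point of $\pi^{-1}(S)$;*
2. *whenever $V_i$ meets $\pi^{-1}(S)$, the $V_i$-component of $M$ is pure and $\dim\pi(V_i)\ge\dim S+2$;*
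3. *(G) holds at every point of $\pi^{-1}(S)$.*

*Then $M$ is smooth at every point of $Y$.*

In [loc. cit.] it is also assumed that, locally in $X$, the module $M$ is generated by a coherent $\mathcal O_Y$-submodule. We shall not need this. The argument in fact proves the following statement, in which the components may meet and (G) is required at one point only.

**Theorem 3.2.2.** *Let $s\ge 0$ be an integer with $\dim S\le s$, and assume:*

**(P)** *Every non-zero section of $\pi_*M$, over any open subset of $X$, has support of dimension $\ge s+2$.*

*Then $M$ is smooth at each point where (G) holds.*

If $m\in M(\pi^{-1}U)$, then its support as a section of $\pi_*M$ is $\pi(\operatorname{supp}m)$, because $\pi$ is closed. By (C) this is a closed subspace of $U$.

Before the proofs we record the absolute case; compare [Käl98, Cors. 5.2.2–5.2.4].

**Corollary 3.2.3.** *($Y$ is a space) Let $M$ be any pure coherent $\mathfrak g_Y$-module, with support of dimension $d$. The points where $M$ is not smooth form a closed subspace $Z$, and every irreducible component of $Z$ has dimension $\ge d-1$.*

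Thus smoothness outside a subspace of dimension $\le d-2$ implies smoothness everywhere. If $M$ is smooth outside a subspace of dimension $d-1$, it is enough to test one point on each irreducible component of that subspace.

*Proof.* Apply Lemma 3.3.1 below to local generators of $M$ and $\mathfrak g'_Y$. Locally we get $Z=\bigcap_nZ_n$, which is a closed subspace by (B). Suppose that a component of $Z$ has dimension $\le d-2$, and remove the other components from $Y$. Theorem 3.2.2, with $\pi=\mathrm{id}$, $S=Z$ and $s=d-2$, then shows that what remains of $Z$ is empty. This is a contradiction. $\square$

### 3.3. Proof of Theorems 3.2.1 and 3.2.2

Let $M$ be any coherent $\mathfrak g_Y$-module, and take sections $m_1,\dots,m_p\in M(Y)$ and $\delta_1,\dots,\delta_q\in\mathfrak g'_Y(Y)$. A *word* of length $l\ge0$ is a section
$$\delta_{i_1}\cdots\delta_{i_l}m_j\in M(Y).$$
Let $L_n\subset M$ be the $\mathcal O_Y$-submodule generated by the words of length $\le n$. It is coherent by (E), so
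$$Z_n=\operatorname{supp}(L_{n+1}/L_n)$$
is a closed subspace of $Y$.

**Lemma 3.3.1.**

1. *$Z_{n+1}\subset Z_n$ for all $n$.*
2. *If $M$ is smooth at $z$, then $z\notin Z_n$ for some $n$.*
3. *The converse of (2) holds if the $m_j$ generate $M_z$ over $\mathfrak g_z$ and the $\delta_i$ generate $\mathfrak g'_z$ over $\mathcal O_z$.*

*Proof.* If $z\notin Z_n$, then by (2.1.1) the stalk $L_{n,z}$ is stable under the $\delta_i$, so it contains the germs of all words. This gives (1). Under the assumptions of (3), $L_{n,z}$ is moreover $\mathfrak g'_z$-stable and generates $M_z$, which gives (3).

For (2), let $E^0\subset M_z$ be a $\mathfrak g'_z$-stable $\mathcal O_z$-submodule of finite type that generates $M_z$. Put $E^{l+1}=E^l+\mathfrak g_zE^l$. By (2.1.1) the $E^l$ are $\mathcal O_z$-modules of finite type, and their union is $M_z$. They are $\mathfrak g'_z$-stable, by induction and the identity $\delta\eta m=\eta\delta m+[\delta,\eta]m$. Some $E^l$ contains the germs of all the $m_j$, and hence contains every $L_{n,z}$. As $\mathcal O_z$ is noetherian, the sequence $L_{n,z}$ is stationary. $\square$

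*Proof of Theorem 3.2.2.* Suppose that (G) holds at $y$, and put $x=\pi(y)$. The hypotheses are preserved when $X$ is replaced by an open neighbourhood of $x$ and $Y$ by its inverse image.

a) *Choice of the words.* The stalk $M_y$ has finitely many generators as a $\mathfrak g_y$-module, and $\mathfrak g'_y$ has finitely many as an $\mathcal O_y$-module. By (G), each of these generators is an $\mathcal O_y$-linear combination of germs of sections defined over the inverse image of a neighbourhood of $x$. After shrinking $X$ we therefore have global sections $m_j$ and $\delta_i$ satisfying the assumptions of Lemma 3.3.1(3) at $y$. It remains to find $n$ with $y\notin Z_n$.

b) *The $L_n$ are stationary outside $\pi^{-1}(S)$.* The fibre $\pi^{-1}(x)$ is quasi-compact, so by (B) the decreasing sequence $Z_n$ is stationary on a neighbourhood of it. Since $\pi$ is closed, we can shrink $X$ so that, for some $e$, we have $Z_n=Z_e$ for all $n\ge e$. Lemma 3.3.1(2) now gives $Z_e\subset\pi^{-1}(S)$. Hence
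$$
L_n=L_e\quad\text{on }Y\setminus\pi^{-1}(S),\qquad n\ge e. \tag{3.3.1}
$$

c) *Passage to one ring.* The sheaves $F_n=\pi_*L_n$ form an increasing sequence of subsheaves of $\pi_*M$, and they are coherent by (C). Define an admissible ring $A$ and $A$-modules $N_n$ of finite type as follows:

- in the algebraic case, shrink $X$ to an affine scheme and put $A=\mathcal O_X(X)$ and $N_n=F_n(X)$;
- in the analytic case, put $A=\mathcal O_{X,x}$ and $N_n=F_{n,x}$.

For a section $m$ of a coherent sheaf, $d(m)$ is the dimension of its support in the first case. In the second, it is the dimension of its support in a sufficiently small neighbourhood of $x$.

Put $N=\bigcup_nN_n$ and $N'=N_e$. Condition (1) of Lemma 3.1.1 follows from (P). Condition (2) follows from (3.3.1), which shows that $F_n/F_e$ is supported in $S$ for $n\ge e$. So $N$ is of finite type, and $N=N_n$ for some $n$.

Every word is a global section of some $L_l$, so it defines an element of $N=N_n$. Its germ at $y$ therefore belongs to $L_{n,y}$. Hence $y\notin Z_n$. $\square$

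*Proof of Theorem 3.2.1.* We may assume that $\operatorname{supp}M$ meets $\pi^{-1}(S)$, so that $s=\dim S$ is a non-negative integer. It suffices to verify (P) over a neighbourhood of $S$.

Let $B$ be the union of the sets $V_i\cap V_j$, $i\ne j$, and of those $V_i$ that do not meet $\pi^{-1}(S)$. It is closed, and by (1) it is disjoint from $\pi^{-1}(S)$. So $X'=X\setminus\pi(B)$ is an open neighbourhood of $S$.

Let $U\subset X'$ be open and let $m\in M(\pi^{-1}U)$ be non-zero. The $V_i$ are disjoint over $U$, so $m$ is the sum of sections $m^{(i)}$ of the components $\Gamma_{V_i}M$, with disjoint supports. Choose $i$ with $m^{(i)}\ne0$. Then $V_i\not\subset B$, so $V_i$ meets $\pi^{-1}(S)$ and (2) applies.

By purity, $\operatorname{supp}m^{(i)}$ is a closed subspace of $V_i\cap\pi^{-1}(U)$ of dimension $\dim V_i$. It therefore contains a non-empty open subset of $V_i$, and (D) gives
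$$\dim\pi(\operatorname{supp}m)\ \ge\ \dim\pi(V_i)\ \ge\ s+2 .$$
This is (P) over $X'$. By (3) and Theorem 3.2.2, $M$ is smooth at every point of $\pi^{-1}(S)$. $\square$
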